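\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Large deviations for path-dependent interacting diffusions\\ with critically singular interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ path-dependent diffusions in random media whose drift is the sum of a bounded nonlinear term and a pair force of order $1/|x-y|$. No Lipschitz condition is imposed, and the initial data may be annealed, quenched or deterministic. We prove that the empirical measure of the trajectories satisfies the large deviation principle with the relative entropy rate function if and only if the limiting dynamics cannot form an atom at finite cost. As an application, the Keller--Segel particle system in dimension $d\ge2$ satisfies this principle exactly when the attraction is subcritical, which in the plane means mass below $8\pi$. The result also covers the planar Coulomb gas, point vortices with random circulations, and a Galves--L\"ocherbach diffusion with true spike times.
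\end{abstract}

\section{Introduction}

Mean-field diffusions in random media serve as models for neurons, vortices and chemotactic cells. In several of these models the interaction is discontinuous, or blows up when two particles meet.

We consider particles $Z^i=(X^i,\omega^i)$, each made of a path in $\R^d$ and a media variable, which evolve by
\[
\dd X^i(t)=f(t,Z^i,L_N)\dd t+h(\omega^i)\dd B^i(t),\qquad L_N=\frac1N\sum_{i=1}^N\delta_{Z^i}.
\]
The drift may depend on the whole past of the particle and of $L_N$. Baldasso, Pereira and Reis~\cite{BPR} proved an annealed large deviation principle (LDP) for $L_N$ when $d=1$ and $f$ is bounded and Lipschitz. Here we take
\begin{equation}\label{eq:f}
f(t,z,\mu)=g(t,z,\mu)+\int K(t,z,z',\mu)\,\mu(\mathrm dz'),\qquad |K|\le \frac{A}{|x(t)-x'(t)|},
\end{equation}
where $g$ is bounded, and $g$ and $K$ are only almost everywhere continuous. This singularity is critical: it has the same scaling as the Laplacian, so the size and the sign of the force matter.

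We obtain the following results, stated precisely in Section~\ref{sec:main}.
\begin{enumerate}
\item The large deviation lower bound always holds, with an explicit relative entropy $H$ as rate function. The full LDP holds \emph{if and only if} a deterministic non-collapse condition is satisfied. For $K=0$ no condition is needed. This case contains the theorem of~\cite{BPR} and gives its quenched version.
\item Collapse is impossible for antisymmetric forces with subcritical attraction, and for divergence-free forces.
\item For the Keller--Segel force $-\chi x/|x|^2$ and $h=1$, the LDP holds if and only if $\chi<d$. It fails for every attractive force $-\chi x/|x|^{1+\alpha}$ with $\alpha>1$. Thus both the constant and the exponent are optimal.
\end{enumerate}
We also identify the minimizer of $H$ and deduce a law of large numbers.

\medskip\noindent\textbf{Related works.}
For regular coefficients the subject goes back to Dawson and G\"artner~\cite{DG} and, with random media, to Dai Pra and den Hollander~\cite{DPdH}. Lu\c con~\cite{Lucon} proved a quenched LDP for Hamiltonian interactions. Budhiraja, Dupuis and Fischer~\cite{BDF}, Fischer~\cite{Fischer} and Chaintron~\cite{Chaintron} allow the diffusion coefficient to depend on the empirical measure. We do not treat that situation, nor drifts that grow at infinity. Lacker~\cite{Lacker} obtained exponential upper bounds for bounded measurable drifts.

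The closest work on singular drifts is by Hoeksema, Holding, Maurelli and Tse~\cite{HHMT}. They prove the LDP on path space for kernels in $L^q_tL^p_x$ with $p,q\ge2$ and $d/p+2/q<1$. For $d\ge2$ this covers $|x|^{-\alpha}$ with $\alpha<1$. Their kernels need only be measurable, so our theorem does not contain theirs. Their method is a change of measure from independent particles, and they point out that it leaves the LDP for the Keller--Segel model open. We settle that problem in the whole subcritical range.

At the critical exponent, the particle LDPs we know of concern the flow of time marginals for particular non-attractive kernels. Fontbona~\cite{Fontbona} treats electrostatic repulsion on the line. Chen and Ge~\cite{CG} treat identical vortices on the torus, under a superexponential bound on the initial energy. Our result is on path space and needs no energy bound on the initial configurations. Ji, Sun and Wu~\cite{JSW} and Ji~\cite{Ji} prove large deviation results for Dean--Kawasaki equations with such kernels, the latter throughout the mass-subcritical regime. These concern stochastic PDEs and not the particle system. For the Keller--Segel particles, the mean-field limit was studied by Fournier and Jourdain~\cite{FJ}, by Bresch, Jabin and Wang~\cite{BJW}, and by Tardy~\cite{Tardy}.

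\medskip\noindent\textbf{Proof overview.}
We never compare the particle system with independent particles. Instead we condition it on an event of probability $e^{-O(N)}$, which adds a control of bounded average energy, and we pass to the limit. This is the weak convergence method of~\cite{BDF}, in the entropy form of F\"ollmer~\cite{Follmer} and L\'eonard~\cite{Leonard}.

The main observation is that the critical force is dominated by the noise as long as no small ball carries more than a fixed small mass. Up to the first time this fails, a two-particle Lyapunov function makes the force uniformly integrable. A three-particle one then shows that every limit has finite entropy with respect to Wiener measure. The two-particle function is a variant of the one in~\cite{FJ,Tardy}. For the lower bound we freeze the interaction at the target measure, as in~\cite{DG,BPR}, and identify the limit by a Gronwall inequality for the entropy, as in~\cite{Lacker}. Collapse is excluded by symmetrization~\cite{Delort} and a localized second moment, in the spirit of Senba and Suzuki~\cite{SS}. The control disappears from this last argument under parabolic rescaling.

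\medskip\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:model} contain notation, the model and examples. The results are in Section~\ref{sec:main}. Two lemmas are stated in Section~\ref{sec:lemmas} and proved in Sections~\ref{sec:rate} and~\ref{sec:compact}. We deduce the LDP in Section~\ref{sec:ldp}, study collapse in Section~\ref{sec:collapse}, and treat the minimizer in Section~\ref{sec:min}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $d\ge1$, $T>0$, $\tau\ge0$, a Polish space $E$, and a continuous function $h:E\to[h_*,h^*]$ with $h_*>0$. Put $S_t=C([-\tau,t];\R^d)\times E$ and $S=S_T$. Points of $S$ are written $z=(x,\omega)$ or $z'=(x',\omega')$. We write $z_t\in S_t$ for the restriction of $z$, and $\mu_t$ for the image of $\mu\in\M(S)$ under $z\mapsto z_t$. A function of $(t,z,z',\mu)$ is \emph{non-anticipative} if it is Borel and depends only on $(t,z_t,z'_t,\mu_t)$.

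Spaces $\M(\cdot)$ of probability measures carry the weak topology, metrized by the bounded-Lipschitz distance $\mathrm d_{\rm BL}$. The total variation norm is $\|\cdot\|$. The relative entropy $I(\mu|\nu)$ satisfies $\|\mu-\nu\|^2\le2I(\mu|\nu)$ and
\begin{equation}\label{eq:entropy}
\int\phi\dd\mu\le I(\mu|\nu)+\log\int e^\phi\dd\nu,\qquad \mu(F)\log\frac1{\nu(F)}\le I(\mu|\nu)+\log2 .
\end{equation}
We use the extended continuous mapping theorem~\cite[Theorem~5.5]{Bill} in the following form. Suppose that $\mu^n\to\mu$, that the $\phi_n$ are uniformly bounded, and that for $\mu$-a.e.\ $z$ we have $\phi_n(z^n)\to\phi(z)$ whenever $z^n\to z$. Then $\int\phi_n\dd\mu^n\to\int\phi\dd\mu$.

Concentration is measured by
\[
m_\mu(t,r)=\sup_{y\in\R^d}\mu\big(|x(t)-y|\le r\big),\qquad U_\mu(t)=\sup_{y\in\R^d}\int\frac{\mu(\mathrm dz)}{|x(t)-y|}.
\]
By tightness and the portmanteau theorem, $m_\mu(t,r)$ is jointly upper semicontinuous in $(\mu,t,r)$. Hence so is $m^*_\mu(r)=\max_{0\le t\le T}m_\mu(t,r)$. We call $\mu$ \emph{diffuse} if $m^*_\mu(0)=0$. In that case $m^*_\mu(r)\to0$ as $r\to0$.

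\subsection{Diffusions of finite entropy}

Let $\pi\in\M(S_0)$, and let $c$ be non-anticipative with $\sup_z\int_0^T|c(t,z)|^2\dd t<\infty$. By Girsanov's theorem, the equation
\[
\dd X=c(t,Z)\dd t+h(\omega)\dd B,\qquad Z_0\sim\pi,
\]
has a unique law $P^{\pi,c}$. It is equivalent to $P^\pi:=P^{\pi,0}$, and its density has moments of all real orders.

We recall the entropy formula (see~\cite{Follmer,Leonard}). Suppose $Z=(X,\omega)$ has law $\mu$ and satisfies $\dd X=b\dd t+h(\omega)\dd B$ in some filtration, with $\E\int_0^T|b|^2\dd t<\infty$. Then under $\mu$ the canonical process has drift $\beta^\mu(t,Z)=\E[b(t)\,|\,Z_t]$, and
\begin{equation}\label{eq:follmer}
I(\mu_t|P_t^{\mu_0,c})=\frac12\int\!\!\int_0^t\frac{|\beta^\mu(s,z)-c(s,z)|^2}{h(\omega)^2}\dd s\,\mu(\mathrm dz).
\end{equation}
Conversely, every $\mu$ with $I(\mu|P^{\mu_0})<\infty$ arises in this way. Two further standard facts are proved in the appendix.

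\begin{lemma}\label{lem:girsanov}
Let $B$ be a multidimensional $(\F_t)$-Brownian motion under $\P$, and let $I(\tilde\P|\P)<\infty$. There is a progressive process $u$ such that $B-\int_0^\cdot u\dd t$ is an $(\F_t)$-Brownian motion under $\tilde\P$, and
\[
I(\tilde\P|_{\F_0}\,|\,\P|_{\F_0})+\frac12\tilde\E\int_0^T|u|^2\dd t\le I(\tilde\P|\P).
\]
\end{lemma}

\begin{lemma}\label{lem:radial}
Let $d\ge2$ and $\dd a=b\dd t+\sqrt c\dd W$ in $\R^d$, where $\int_0^T|b|\dd t<\infty$ a.s.\ and $c>0$ is bounded and $\F_0$-measurable. Then $\int_0^T|a|^{-1}\dd t<\infty$ a.s., and
\[
\dd|a|=\frac a{|a|}\cdot\dd a+\frac{(d-1)c}{2|a|}\dd t .
\]
\end{lemma}

\subsection{Large deviation principle}

Random elements $L_N$ satisfy the LDP with rate function $H$ if
\[
\liminf_N\frac1N\log\P_N(L_N\in\mathcal O)\ge-\inf_{\mathcal O}H,\qquad
\limsup_N\frac1N\log\P_N(L_N\in\C)\le-\inf_{\C}H
\]
for all open sets $\mathcal O$ (the lower bound) and all closed sets $\C$ (the upper bound). The rate function is \emph{good} if its level sets are compact. On a Polish space, an LDP with a good rate function implies exponential tightness~\cite{DZ}.

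\section{The mean-field model and related objects}\label{sec:model}

\subsection{Definition}

Let $g$ and $K$ be non-anticipative with values in $\R^d$, and define $f$ by~\eqref{eq:f}. Fix cutoffs $\delta_N\ge0$ with $\delta_N\to0$. Let $f_N$ be obtained from $f$ by replacing $K$ with $K\one_{\{|x(t)-x'(t)|>\delta_N\}}$.

\begin{definition}
A particle system consists, for every large $N$, of a filtered probability space with probability $\P_N$, an $(\F_t)$-Brownian motion $(B^1,\dots,B^N)$ in $\R^{dN}$, and $S$-valued variables $Z^i=(X^i,\omega^i)$ with the following properties. Each $Z^i_t$ is $\F_t$-measurable, $\int_0^T|f_N(t,Z^i,L_N)|\dd t<\infty$ a.s., and
\begin{equation}\label{eq:system}
\dd X^i(t)=f_N(t,Z^i,L_N)\dd t+h(\omega^i)\dd B^i(t),\qquad 0\le t\le T .
\end{equation}
\end{definition}

Our results hold for \emph{every} such system. Uniqueness is not assumed, and $\delta_N=0$ is allowed. If $\delta_N>0$ or $K=0$, a system exists under the assumptions below by Girsanov's theorem. We do not prove existence for $\delta_N=0$. It is known for planar vortices~\cite{Osada}. For the subcritical planar Keller--Segel model it holds for large $N$ when the initial positions are i.i.d., atomless and integrable~\cite[Theorem~7]{FJ}.

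\subsection{General assumptions}

\begin{itemize}
\item[(A1)] \emph{Size.} There are $\gamma\in L^2[0,T]$ and $A\ge0$ such that $|g|\le\gamma(t)$ and $|K|\le A/|x(t)-x'(t)|$, with $K=0$ when $x(t)=x'(t)$. If $A>0$, then $d\ge2$.
\item[(A2)] \emph{Initial data.} The measures $(L_N)_0$ satisfy an LDP in $\M(S_0)$ with a good rate function $I_0$. If $A>0$, every $\pi$ with $I_0(\pi)<\infty$ satisfies
\begin{equation}\label{eq:dini}
\int_0^1m_\pi(0,r)^2\,\frac{\mathrm dr}r<\infty .
\end{equation}
\end{itemize}
Call $\mu\in\M(S)$ \emph{admissible} if $I_0(\mu_0)<\infty$ and $I(\mu|P^{\mu_0})<\infty$. When $A>0$, admissible measures are diffuse, by~\eqref{eq:dini} at time $0$ and by absolute continuity at later times.
\begin{itemize}
\item[(A3)] \emph{Continuity.} For every admissible $\mu$, the following holds for $P^{\mu_0}\otimes P^{\mu_0}$-a.e.\ $(z,z')$. If $(z^n,z'^n,\mu^n)\to(z,z',\mu)$, then
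\[
g(\cdot,z^n,\mu^n)\to g(\cdot,z,\mu)\quad\text{and}\quad K(\cdot,z^n,z'^n,\mu^n)\to K(\cdot,z,z',\mu)
\]
in Lebesgue measure on $[0,T]$.
\end{itemize}
These assumptions are in force from now on, except in Theorem~\ref{thm:sharp} and its proof.

\subsection{Examples}\label{sec:examples}

\subsubsection*{Initial data}
Let $\lambda=\mu_{\rm in}\otimes\mu_{\rm med}$, where $\mu_{\rm in}$ is a law for the initial segment and $\mu_{\rm med}$ a law on $E$.
\begin{itemize}
\item \emph{Annealed.} The $Z^i_0$ are i.i.d.\ with law $\lambda$. Then $I_0=I(\cdot|\lambda)$ by Sanov's theorem.
\item \emph{Quenched.} The initial segments are i.i.d.\ with law $\mu_{\rm in}$, and the $\omega^i$ are deterministic with empirical measure tending to $\mu_{\rm med}$. Almost every i.i.d.\ sample has this property. Then $I_0(\pi)=I(\pi|\lambda)$ if the $E$-marginal of $\pi$ is $\mu_{\rm med}$, and $I_0(\pi)=\infty$ otherwise; see~\cite[Theorem~3.5]{DG} and~\cite{Lucon}.
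\item \emph{Deterministic.} The $Z_0^i$ are arbitrary points with $(L_N)_0\to\pi$. Then $I_0$ is $0$ at $\pi$ and infinite elsewhere.
\end{itemize}
In the first two cases, \eqref{eq:dini} holds as soon as
\begin{equation}\label{eq:frostman}
m_\lambda(0,r)\le Cr^s\qquad\text{for some }s>0,
\end{equation}
because~\eqref{eq:entropy} then gives $m_\pi(0,r)=O(1/\log(1/r))$. In the third case it suffices that $\pi$ have finite logarithmic energy at short distances, since $m_\pi(0,r)^2\le\pi\otimes\pi(|x(0)-x'(0)|\le2r)$.

\subsubsection*{Bounded Lipschitz drifts}
In~\cite{BPR}, $K=0$ and $g$ is bounded and Lipschitz in $(x,\mu)$, uniformly in $(t,\omega)$. Continuity in $\omega$ is not assumed there. Take a dense sequence $(x^k,\mu^k)$. By~\cite[Theorem~13.11]{Kechris}, there is a finer Polish topology on $E$, with the same Borel sets, for which all maps $\omega\mapsto g(\cdot,x^k,\omega,\mu^k)\in L^1[0,T]$ are continuous. For this topology (A3) holds, and an LDP passes to the coarser topology. Thus our results apply to the model of~\cite{BPR}, annealed and for almost every medium.

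\subsubsection*{Galves--L\"ocherbach model with true spike times}
Let $d=1$ and $K=0$. Let $\ell_t(x)=\sup\{s\in[0,t]:x(s)\ge1\}$, with $\sup\emptyset=0$, and put
\[
g(t,z,\mu)=\int\!\!\int_{\ell_t(x)}^tG(t-s,\omega')\,\phi(x'(s))\dd s\,\mu(\mathrm dz'),
\]
where $G$ and $\phi$ are bounded and continuous. This choice of spike time was left for future study in~\cite{BPR}. For $P^\pi$-a.e.\ path, $x(t)\ne1$ for a.e.\ $t$, and $1$ is not the value of a local maximum in $(0,T)$. For such $x$ and $t$, the map $\ell_t$ is continuous at $x$. Hence (A3) holds.

\subsubsection*{Keller--Segel particles, Coulomb gases and vortices}
Write $y=x(t)-x'(t)$. The kernel $K=-\chi y/|y|^2$ gives the Keller--Segel model for $\chi>0$ and the logarithmic gas for $\chi<0$. For $d=2$ and $h=1$, the value $\chi=2$ corresponds to the critical mass $8\pi$. For $d=2$ and a compact set $E\subset\R$, the kernel $K=\omega'y^\perp/|y|^2$ describes vortices with circulations of either sign. Both kernels satisfy (A1) and (A3).

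\subsection{The decoupling family and the rate function}

Let $\mu$ be admissible. Lemma~\ref{lem:rate}(1) below shows that the bound $|f(t,z,\mu)|\le\gamma(t)+AU_\mu(t)$ is square integrable in time. We can therefore define
\[
Q_\mu=P^{\mu_0,\,f(\cdot,\cdot,\mu)},\qquad H_t(\mu)=I_0(\mu_0)+I\big(\mu_t\,|\,(Q_\mu)_t\big),\qquad H=H_T .
\]
If $\mu$ is not admissible, we set $H_t(\mu)=\infty$. For annealed data, the chain rule gives $H(\mu)=I(\mu|P^{\lambda,f(\cdot,\cdot,\mu)})$ on admissible measures. For bounded $f$, $H$ is therefore the rate function of~\cite{BPR}.

\begin{definition}
The \emph{non-collapse condition} {\rm(NC)} holds if for all $\ell<\infty$ and $\eps>0$ there is $r>0$ such that, for all $t\in[0,T]$ and $\mu\in\M(S)$,
\[
H_t(\mu)\le\ell\quad\Longrightarrow\quad m_\mu(t,r)<\eps .
\]
\end{definition}
This condition involves neither $N$ nor the cutoffs.

\section{Statement of main results}\label{sec:main}

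\begin{theorem}[Proof in Section~\ref{sec:ldp}]\label{thm:ldp}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item The lower bound with rate function $H$ holds for all open sets.
\item If $A=0$, then $L_N$ satisfies the LDP with good rate function $H$.
\item If $A>0$, then $L_N$ satisfies the LDP with good rate function $H$ if and only if {\rm(NC)} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Proof in Section~\ref{sec:collapse}]\label{thm:nc}
Let $A>0$. Each of the following conditions implies {\rm(NC)}.
\begin{enumerate}
\item[(a)] $K(t,z,z',\mu)=-K(t,z',z,\mu)$, and $(x(t)-x'(t))\cdot K(t,z,z',\mu)\ge-\chi$ for some $\chi<dh_*^2$.
\item[(b)] $K=k(x(t)-x'(t),\omega,\omega')$, where $k$ is divergence free in its first variable in the sense of distributions. The data are annealed or quenched, and $x(0)$ has a bounded density under $\mu_{\rm in}$.
\end{enumerate}
\end{theorem}

The term $g$ is unrestricted in both cases, and (a) requires no gradient structure. The next result shows that the threshold in (a) and the exponent in (A1) cannot be improved.

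\begin{theorem}[Proof in Section~\ref{sec:collapse}]\label{thm:sharp}
Let $d\ge2$, $h=1$, $g=0$ and $K=-\chi y/|y|^{1+\alpha}$, where $y=x(t)-x'(t)$. Suppose that either $\alpha=1$ and $\chi\ge d$, or $\alpha>1$ and $\chi>0$. Then, for any $T>0$ and any cutoffs, no particle system with annealed data satisfies an LDP with a good rate function that is finite only on diffuse measures.
\end{theorem}

The three theorems combine as follows.

\begin{corollary}[Keller--Segel particles]
Let $d\ge2$, $h=1$, $g=0$ and $K=-\chi y/|y|^2$ with $\chi\in\R$. Take annealed data satisfying~\eqref{eq:frostman}. Then $L_N$ satisfies the LDP with good rate function $H$ if and only if $\chi<d$.
\end{corollary}

\begin{theorem}[Proof in Section~\ref{sec:min}]\label{thm:min}
In addition to {\rm(A1)--(A3)}, assume that $I_0$ has a single zero $\pi$, that $K$ does not depend on $\mu$, and that $|g(t,z,\mu)-g(t,z,\nu)|\le C\|\mu_t-\nu_t\|$. Then there is at most one admissible solution of the McKean--Vlasov equation $\nu^*=Q_{\nu^*}$ with $\nu^*_0=\pi$. If it exists, then $L_N\to\nu^*$ in probability. If $A=0$ or {\rm(NC)} holds, then $\nu^*$ exists, it is the unique minimizer of $H$, and $L_N\to\nu^*$ almost surely under any coupling.
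\end{theorem}

\section{Fundamental lemmas}\label{sec:lemmas}

The first lemma concerns the limiting dynamics only.

\begin{lemma}[Rate-function Lemma]\label{lem:rate}
Let $\mu$ be admissible.
\begin{enumerate}
\item If $A>0$, then $\|U_\mu\|_{L^2[0,T]}\le C(\mu_0)+C\,I(\mu|P^{\mu_0})$.
\item Let $\nu$ be admissible with $\nu_0=\mu_0$. Suppose that on $[0,t]$ the measures $\mu$ and $\nu$ have non-anticipative drifts $b$ and $b'$, bounded by a square-integrable function of time, such that for a.e.\ $s\le t$ and all $z$,
\[
|b(s,z)-b'(s,z)|\le C\|\mu_s-\nu_s\|+\Big|\int K(s,z,z',\nu)\,(\mu-\nu)(\mathrm dz')\Big| .
\]
Then $\mu_t=\nu_t$.
\item There are bounded non-anticipative drifts $\beta^n$, continuous in $z$, such that $\mu^n=P^{\mu_0,\beta^n}$ satisfies $\|\mu^n-\mu\|\to0$ and $\limsup_nH(\mu^n)\le H(\mu)$.
\end{enumerate}
\end{lemma}

The second lemma describes the particles until they concentrate. If $A>0$, set
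\[
\eps_0=\frac{h_*^4}{128A(h^*)^2},
\]
fix $\eps\in(0,\eps_0]$ and $r>0$, and define the stopping times
\[
T_N=\inf\{t\in[0,T]:m_{L_N}(t,r)\ge\eps\},\qquad\sigma_N=T_N\wedge T,
\]
with $\inf\emptyset=\infty$. If $A=0$, set $T_N=\infty$ and $\sigma_N=T$. Let $\bar Z^i$ agree with $Z^i$ up to time $\sigma_N$ and follow $\dd\bar X^i=h(\omega^i)\dd B^i$ afterwards. Let $\bar L_N$ be the empirical measure of the $\bar Z^i$. On $\{T_N>T\}$ we have $(\bar L_N,\sigma_N)=(L_N,T)$. On $\{T_N\le T\}$ we have $m_{\bar L_N}(\sigma_N,r)\ge\eps$.

\begin{lemma}[Compactness Lemma]\label{lem:compact}
Let $\tilde\P_N$ be probabilities, defined along a subsequence, such that
\[
\limsup_N\frac1NI(\tilde\P_N|\P_N)\le\ell<\infty .
\]
Along a further subsequence, $(\bar L_N,\sigma_N)$ converges in law under $\tilde\P_N$ to a pair $(\nu,\sigma)$. Moreover, $H_\sigma(\nu)\le\Xi$ a.s.\ for a random variable $\Xi$ with $\E\,\Xi\le\ell$.
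\end{lemma}

We will use two consequences.

\begin{corollary}\label{cor:closed}
Let $\mathcal D\subset\M(S)\times[0,T]$ be closed, and suppose that
\[
\limsup_N\frac1N\log\P_N\big((\bar L_N,\sigma_N)\in\mathcal D\big)\ge-\ell>-\infty .
\]
Then $\mathcal D$ contains a pair $(\nu,t)$ with $H_t(\nu)\le\ell$.
\end{corollary}

\begin{proof}
Conditioning on an event $F$ has entropy $-\log\P_N(F)$. Apply Lemma~\ref{lem:compact} to the conditioned laws. The limit lies in $\mathcal D$ a.s., and $\Xi\le\ell$ with positive probability.
\end{proof}

\begin{corollary}\label{cor:lln}
Let $\mu$ be admissible. Suppose that, for every $t$ and $\nu$, the equality $H_t(\nu)=0$ implies $\nu_t=\mu_t$. Then $L_N\to\mu$ in probability.
\end{corollary}

\begin{proof}
If $A>0$, take $\eps=\eps_0$ and choose $r$ with $m^*_\mu(r)<\eps_0$. Apply Lemma~\ref{lem:compact} with $\tilde\P_N=\P_N$ along any subsequence. The limit satisfies $\nu_\sigma=\mu_\sigma$ a.s. If $A>0$, it therefore avoids the closed set $\{(\nu,t):m_\nu(t,r)\ge\eps_0\}$, and so $\P_N(T_N\le T)\to0$. In both cases it follows that $\sigma=T$, that $\nu=\mu$, and that $L_N=\bar L_N$ with probability tending to one.
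\end{proof}

\section{Rate-function Lemma}\label{sec:rate}

\subsection{The potential of an admissible measure}

We prove Item 1. Let $k_\delta(y)=\E|y+\sqrt\delta\,\mathcal N|^{-1}$, with $\mathcal N$ standard Gaussian in $\R^d$. Then $\partial_\delta k_\delta=\frac12\Delta k_\delta$. Since $d\ge2$, scaling gives
\[
k_\delta(y)\asymp(|y|+\sqrt\delta)^{-1},\qquad|\nabla k_\delta(y)|\le C(|y|+\sqrt\delta)^{-2}.
\]
In particular, $|\nabla k_{\delta+h^2s}|^2\le Cs^{-3/2}k_\delta$ for $h\ge h_*$. Define
\[
U^\delta(t)=\sup_y\int k_\delta(x(t)-y)\dd\mu,\qquad
V(t)=\sup_y\int\frac{\mathrm d\mu}{|x(0)-y|+\sqrt t},\qquad w(t)=\|\beta^\mu(t,\cdot)\|_{L^2(\mu)} .
\]
The function $U^\delta$ is bounded. It\^o's formula for $s\mapsto k_{\delta+h(\omega)^2(t-s)}(x(s)-y)$ and the Cauchy--Schwarz inequality give
\[
U^\delta(t)\le CV(t)+C\int_0^t(t-s)^{-3/4}w(s)U^\delta(s)^{1/2}\dd s .
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-3/4}$ maps $L^{4/3}(\R)$ to $L^2(\R)$. With H\"older's inequality we obtain
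\[
\|U^\delta\|_2\le C\|V\|_2+C\|w\|_2\|U^\delta\|_2^{1/2},\qquad\text{hence}\qquad\|U^\delta\|_2\le C\|V\|_2+C\|w\|_2^2 .
\]
By~\eqref{eq:follmer}, $\|w\|_2^2\le2(h^*)^2I(\mu|P^{\mu_0})$. Moreover $V(t)\le t^{-1/2}\int_0^\infty m_\mu(0,a\sqrt t)(1+a)^{-2}\dd a$. Minkowski's inequality and~\eqref{eq:dini} then give
\[
\|V\|_2\le\int_0^\infty\Big(2\int_0^{a\sqrt T}m_\mu(0,r)^2\,\frac{\mathrm dr}r\Big)^{1/2}\frac{\mathrm da}{(1+a)^2}<\infty .
\]
Let $\delta\to0$ and use Fatou's lemma.

\subsection{Uniqueness}

Let $\mu$ and $\nu$ be admissible, and write $\mu_s-\nu_s=\phi\,(\mu_s+\nu_s)$ with $|\phi|\le1$. Put $M=\mu+\nu$, and let $k=K(s,\cdot,\cdot,\nu')$ for any measure $\nu'$. By the Cauchy--Schwarz inequality,
\[
\Big|\int k(z,z')\phi(z'_s)\,M(\mathrm dz')\Big|^2\le A(U_\mu+U_\nu)(s)\int|k(z,z')|\,\phi(z'_s)^2\,M(\mathrm dz').
\]
We have $\int\phi^2\dd M\le\|\mu_s-\nu_s\|$. Also $\int\phi^2\dd M\le2I(\mu_s|\nu_s)$, because $(p-q)^2/(p+q)\le2(\sqrt p-\sqrt q)^2$ and the squared Hellinger distance is at most the entropy. Integrating in $z$ yields
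\begin{equation}\label{eq:schur}
\int\Big|\int k(z,z')(\mu-\nu)(\mathrm dz')\Big|^2M(\mathrm dz)\le A^2(U_\mu+U_\nu)(s)^2\min\{\|\mu_s-\nu_s\|,\,2I(\mu_s|\nu_s)\}.
\end{equation}
In the setting of Item 2, the function $J(s)=I(\mu_s|\nu_s)$ is bounded on $[0,t]$ by~\eqref{eq:follmer}. By~\eqref{eq:follmer}, \eqref{eq:schur} and Pinsker's inequality,
\[
J(s)\le C\int_0^s\big(1+A^2(U_\mu+U_\nu)(s')^2\big)J(s')\dd s' .
\]
The weight is integrable by Item 1, so Gronwall's lemma gives $J(t)=0$.

\subsection{Approximation by bounded continuous drifts}

We prove Item 3. Put $R=P^{\mu_0}$. We first construct $\mu^n$ of the required form such that
\begin{equation}\label{eq:approx}
\|\mu^n-\mu\|\to0,\qquad\limsup_nI(\mu^n|R)\le I(\mu|R).
\end{equation}
Let $b^M$ be equal to $\beta^\mu$ until $\int_0^t|\beta^\mu|^2\dd s$ reaches $M$, and to $0$ afterwards. By uniqueness in law, $P^{\mu_0,b^M}$ agrees with $\mu$ up to that time. Hence it tends to $\mu$ in total variation as $M\to\infty$, and its entropy is at most $I(\mu|R)$ by~\eqref{eq:follmer}.

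Fix $M$. Approximate $b^M$ in $L^2(\mathrm dt\otimes R)$ by non-anticipative step processes $c$ whose values are bounded continuous functions of $z$. Multiply $c(t)$ by a continuous cutoff of $\int_0^t|c|^2\dd s$, equal to $1$ on $[0,M]$ and to $0$ beyond $M+1$. The resulting drifts are bounded and continuous in $z$, and satisfy $\int_0^T|\cdot|^2\dd t\le M+1$. They converge to $b^M$ in $L^2[0,T]$, in $R$-probability. Their Girsanov densities converge in probability and are bounded in $L^2(R)$. So the laws converge in total variation, and the entropies converge. A diagonal choice gives~\eqref{eq:approx}.

The function $D=\log(\mathrm dQ_\mu/\mathrm dR)$ has all exponential moments under $R$. By~\eqref{eq:entropy} it is uniformly integrable under the $\mu^n$. Thus $\int D\dd\mu^n\to\int D\dd\mu$, and
\[
\limsup_nI(\mu^n|Q_\mu)=\limsup_n\Big(I(\mu^n|R)-\int D\dd\mu^n\Big)\le I(\mu|Q_\mu).
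\]
By~\eqref{eq:follmer} and the triangle inequality, it remains to show that $f(\cdot,\cdot,\mu^n)-f(\cdot,\cdot,\mu)$ tends to $0$ in $L^2(\mathrm dt\otimes\mu^n)$. Showing only the measure argument, this difference equals
\[
\Big[g(\mu^n)-g(\mu)+\int\big(K(\mu^n)-K(\mu)\big)\dd\mu\Big]+\int K(\mu^n)\dd(\mu^n-\mu).
\]
The bracket is bounded by $2\gamma+2AU_\mu\in L^2[0,T]$. It tends to $0$ in $L^2(\mathrm dt\otimes\mu)$, by (A3) and dominated convergence. It then also does so in $L^2(\mathrm dt\otimes\mu^n)$, since $\|\mu^n-\mu\|\to0$. The last term tends to $0$ by~\eqref{eq:schur}, because Item 1 bounds $U_{\mu^n}$ in $L^2$ when $A>0$.

\section{Compactness Lemma}\label{sec:compact}

We work under $\tilde\P_N$. By Lemma~\ref{lem:girsanov}, $B^i=W^i+V^i$, where the $W^i$ are independent Brownian motions, $V^i=\int_0^\cdot u^i\dd t$, and
\begin{equation}\label{eq:cost}
\limsup_N\frac1N\Big(I(\tilde\P_N|_{\F_0}\,|\,\P_N|_{\F_0})+\frac12\sum_i\tilde\E\int_0^T|u^i|^2\dd t\Big)\le\ell .
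\end{equation}
Constants may depend on $r$ and $\ell$, but not on $N$. If $A=0$, Subsections~\ref{sec:two} and~\ref{sec:three} are not needed and we put $Y_N=0$.

\subsection{The two-particle estimate}\label{sec:two}

Put $s_{ij}=|X^i-X^j|$. We claim that
\begin{equation}\label{eq:two}
\tilde\E\,Y_N\le C,\qquad Y_N:=\int_0^{\sigma_N}\frac1{N^2}\sum_{i\ne j}s_{ij}^{-3/2}\dd t .
\end{equation}
For $0<\eta\le1/8$, let $q(s)=\sqrt{s+\eta}$ and $\psi=1-e^{-q}$. Then $0\le\psi\le1$ and $0\le\psi'\le1/(2q)$. Using $s\le q^2$, we get
\[
\psi''+\frac{d-1}s\psi'\ge\frac{e^{-q}}{sq}\Big(\frac12-\frac s{4q}-\frac s{4q^2}\Big)\ge\frac{e^{-q}(1-q)}{4sq}\ge\frac1{16sq}-5 .
\]
For the last step, separate the cases $q\le1/2$ and $q>1/2$; in the latter, $sq\ge1/16$.

Write $q_{ij}=q(s_{ij})$ and
\[
D=\frac1{N^2}\sum_{i\ne j}\frac1{s_{ij}q_{ij}},\qquad D_1=\frac1{N^2}\sum_{i\ne j}\frac1{s_{ij}} .
\]
The drift of $X^i$ is bounded by $v^i+\frac AN\sum_{k\ne i}s_{ik}^{-1}$, where $v^i=\gamma+h^*|u^i|$. By Lemma~\ref{lem:radial} and It\^o's formula, the drift of $\Phi=N^{-2}\sum_{i\ne j}\psi(s_{ij})$ is at least
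\begin{equation}\label{eq:driftPhi}
\frac{h_*^2}{16}D-5(h^*)^2-\frac1{N^2}\sum_{i\ne j}\frac{v^i}{q_{ij}}-\frac A{N^3}\sum_i\sum_{j,k\ne i}\frac1{q_{ij}s_{ik}} .
\end{equation}

Let $t<\sigma_N$. For the terms of the triple sum with $s_{ij},s_{ik}\le r$, we use
\[
\frac1{q_{ij}s_{ik}}\le\frac1{q_{ij}s_{ij}}+\frac1{q_{ik}s_{ik}} .
\]
Each particle has at most $\eps N$ particles within distance $r$. So these terms contribute at most $2A\eps D\le h_*^2D/64$. The other terms contribute at most $C(1+D_1)$. Further, $v^i/q_{ij}\le(v^i)^2+1/s_{ij}$. Finally, $D_1\le\kappa D+2\kappa^{-2}$ whenever $\eta\le\kappa^2/2$. Choosing $\kappa$ small, we see that for all small $\eta$ the quantity~\eqref{eq:driftPhi} is at least
\[
\frac{h_*^2}{32}D-C-\frac1N\sum_i(v^i)^2 ,
\]
with $C$ independent of $\eta$. The process $\Phi$ takes values in $[0,1]$, and its martingale part has bounded integrands. Hence $\tilde\E\int_0^{\sigma_N}D\dd t\le C$ by~\eqref{eq:cost}. Letting $\eta\to0$ proves~\eqref{eq:two}.

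\subsection{Passing to the limit}

Let $\Lambda_N$ be the empirical measure of the triples $(\bar Z^i,W^i,V^i)$, and denote the coordinates by $(z,w,v)$. Put
\[
a(t)=x(t)-x(0)-h(\omega)\big(w(t)+v(t)\big).
\]
By non-anticipativity, $a(t)=\int_0^{t\wedge\sigma_N}f_N(s,z,\bar L_N)\dd s$ on the support of $\Lambda_N$.

The initial measures $(L_N)_0$ are exponentially tight under $\P_N$, hence tight under $\tilde\P_N$ by~\eqref{eq:entropy}. Under the mean measures $\tilde\E\Lambda_N$, the process $w$ is a Brownian motion. Under the same measures, $\int_0^T(|\dot v|^2+|\dot a|^{3/2})\dd t$ has bounded expectation, by~\eqref{eq:cost}, \eqref{eq:two} and Jensen's inequality. So the mean measures are tight, and therefore $(\Lambda_N,\sigma_N,Y_N)$ is tight. We pass to a subsequence and use Skorokhod's representation to assume that
\[
(\Lambda_N,\sigma_N,Y_N)\to(\Lambda,\sigma,Y)\quad\text{a.s.}
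\]
Let $\nu$ be the $z$-marginal of $\Lambda$, and set
\[
\Xi=I_0(\nu_0)+\frac12\int\!\!\int_0^T|\dot v|^2\dd t\dd\Lambda ,
\]
where the inner integral is infinite if $v$ is not absolutely continuous.

We check that $\E\,\Xi\le\ell$. Let $\Theta\le I_0$ be bounded and continuous. By~\eqref{eq:entropy} and Varadhan's lemma,
\[
\E\,\Theta(\nu_0)\le\liminf_N\frac1NI(\tilde\P_N|_{\F_0}\,|\,\P_N|_{\F_0})+\sup(\Theta-I_0),
\]
and the supremum is at most $0$. Let $\Theta$ increase to $I_0$. The second term of $\Xi$ is lower semicontinuous in $\Lambda$, so Fatou's lemma and~\eqref{eq:cost} give $\E\,\Xi\le\ell$.

Almost surely, $w$ is a Brownian motion under $\Lambda$ for the filtration generated by $(z,w,v)$. Indeed, let $s<t$ and $\xi\in\R^d$, and let $\Theta$ be a bounded continuous function of the coordinates up to time $s$. Then
\[
\int\Theta\,\big(e^{\mathrm i\xi\cdot(w(t)-w(s))}-e^{-|\xi|^2(t-s)/2}\big)\dd\Lambda_N
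\]
is an average of $N$ bounded orthogonal variables, so it tends to $0$ in $L^2$. Countably many such tests suffice.

From now on we fix a realization with this property and with $\Xi,Y<\infty$. If $A>0$, the portmanteau theorem gives
\begin{equation}\label{eq:limitbounds}
\sup_y\nu(|x(t)-y|<r)\le\eps\ \ \text{for }t<\sigma,\qquad\int_0^\sigma\!\!\iint\frac{\nu(\mathrm dz)\nu(\mathrm dz')}{|x(t)-x'(t)|^{3/2}}\dd t\le Y .
\end{equation}
For the second bound, truncate the integrand at a level $M$; the diagonal of $\bar L_N\otimes\bar L_N$ then contributes at most $MT/N$.

Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $f^\delta$ by replacing $K$ with $K\zeta(|x(t)-x'(t)|/\delta)$. When $\delta_N\le\delta$,
\begin{equation}\label{eq:cut}
\int\!\!\int_0^{\sigma_N}|f_N-f^\delta|(t,z,\bar L_N)\dd t\,\bar L_N(\mathrm dz)\le A\sqrt{2\delta}\,Y_N .
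\end{equation}
We cannot use (A3) yet, because $\nu$ is not known to be admissible. We first pass to the limit in an inequality. We have $|f^\delta(t,z,\mu)|\le\gamma(t)+Ap^\delta_\mu(t,x(t))$, where
\[
p^\delta_\mu(t,y)=\int\frac{\mu(\mathrm dz')}{\max\{\delta,|y-x'(t)|\}}
\]
is bounded and jointly continuous. Put $p=p^0_\nu$, so that $p^\delta_\nu\le p$. From~\eqref{eq:cut} we obtain, for $s<t$,
\[
\int1\wedge\Big(|a(t)-a(s)|-\int_{s\wedge\sigma}^{t\wedge\sigma}\big(\gamma(s')+Ap(s',x(s'))\big)\dd s'\Big)_+\dd\Lambda\le A\sqrt{2\delta}\,Y .
\]
Let $\delta\to0$. It follows that under $\Lambda$ the path $a$ is absolutely continuous, and
\begin{equation}\label{eq:limitsde}
\dd x=b\dd t+h(\omega)\dd w,\qquad b=\dot a+h(\omega)\dot v,\qquad|\dot a(t)|\le\one_{\{t\le\sigma\}}\big(\gamma(t)+Ap(t,x(t))\big).
\end{equation}

\subsection{The three-particle estimate}\label{sec:three}

We show that
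\begin{equation}\label{eq:three}
\int_0^\sigma\!\!\int p(t,x(t))^2\,\nu(\mathrm dz)\dd t<\infty .
\end{equation}
Take three independent copies under $\Lambda$, with positions $x_i$, drifts $b_i$ and diffusion coefficients $h_i$. In this subsection $\E$ denotes integration against $\Lambda^{\otimes3}$, and we omit the time argument. For $j=2,3$, put $s_j=|x_1-x_j|$ and $c_j=h_1^2+h_j^2$. For $\delta>0$, let
\[
\Sigma=\delta+s_2+s_3,\qquad G=\frac1\Sigma\Big(\frac1{s_2}+\frac1{s_3}\Big),\qquad\Pi=\Sigma\Big(\frac{c_2}{s_2}+\frac{c_3}{s_3}\Big).
\]
By~\eqref{eq:limitbounds}, $\int_0^\sigma\E\,p(x_1)\dd t<\infty$. Hence $\E\int_0^\sigma G\dd t<\infty$ for each $\delta>0$.

By Lemma~\ref{lem:radial}, the quadratic variation of $\Sigma$ has density $\Gamma\le4h_1^2+h_2^2+h_3^2$, and the drift of $\log\Sigma$ is at least
\[
\frac{\Pi-\Gamma}{2\Sigma^2}-\frac{2|b_1|+|b_2|+|b_3|}\Sigma .
\]
Two applications of the Cauchy--Schwarz inequality give
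\[
\Pi\ge(\sqrt{c_2}+\sqrt{c_3})^2\ge4h_1^2+h_2^2+h_3^2+2h_2h_3\ge\Gamma+2h_*^2 .
\]
Since $\Gamma\le6(h^*)^2$, we get $\Pi-\Gamma\ge\Pi h_*^2/(4(h^*)^2)$. Therefore
\[
\frac{\Pi-\Gamma}{2\Sigma^2}\ge c_0G,\qquad c_0=\frac{h_*^4}{4(h^*)^2}.
\]

We now bound the terms containing $b_i$, using~\eqref{eq:limitsde}. As $\Sigma^{-2}\le G$,
\[
\frac{\gamma+h^*|\dot v_i|}\Sigma\le\frac{c_0}{16}G+C(\gamma^2+|\dot v_i|^2).
\]
For $\{i,j,k\}=\{1,2,3\}$, the triangle inequality gives
\[
\frac1\Sigma\le\frac1r+\frac{\one_{\{|x_i-x_k|<r\}}}{\delta+|x_i-x_j|}.
\]
Integrate first in $x_k$ and use~\eqref{eq:limitbounds}. For $t<\sigma$ we find
\[
\E\frac{p(x_i)}\Sigma\le\frac{\E\,p(x_1)}r+\eps\,\E\frac1{s_3(\delta+s_2)}\le\frac{\E\,p(x_1)}r+\eps\,\E G .
\]
The last step uses the identity $\frac1{s_3(\delta+s_2)}=\frac1\Sigma\big(\frac1{s_3}+\frac1{\delta+s_2}\big)$. The drifts $b_i$ enter with total weight $4$, and $4A\eps\le c_0/4$. Consequently
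\[
\frac{c_0}2\,\E\int_0^\sigma G\dd t\le C+\E\log\frac{\Sigma(\sigma)}{\Sigma(0)},
\]
where $C$ depends on the realization but not on $\delta$. Moreover,
\[
\log\frac{\Sigma(\sigma)}{\Sigma(0)}\le|\Sigma(\sigma)-\Sigma(0)|+\log\Big(1+\frac1{s_2(0)+s_3(0)}\Big).
\]
The first term has expectation at most $4\E|x_1(\sigma)-x_1(0)|<\infty$. The second is integrable by~\eqref{eq:dini}, because $s_2(0)+s_3(0)\le\rho$ has probability at most $m_\nu(0,\rho)^2$. As $\delta\downarrow0$, $G$ increases to $1/(s_2s_3)$, whose expectation is $\E\,p(x_1)^2$. This proves~\eqref{eq:three}.

\subsection{Identification of the limit}

By~\eqref{eq:limitsde} and~\eqref{eq:three}, the drift $b$ belongs to $L^2(\mathrm dt\otimes\Lambda)$. Hence $\nu$ is admissible by~\eqref{eq:follmer}. In particular $\nu\ll P^{\nu_0}$, and (A3) applies at $\nu$.

The kernel in $f^\delta$ is bounded. By the continuous mapping theorem in the variable $z'$, for $\nu$-a.e.\ $z$ and every sequence $z^N\to z$,
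\[
\int_0^{t\wedge\sigma_N}f^\delta(s,z^N,\bar L_N)\dd s\to\int_0^{t\wedge\sigma}f^\delta(s,z,\nu)\dd s .
\]
A second application, together with~\eqref{eq:cut}, gives
\[
\int1\wedge\Big|a(t)-\int_0^{t\wedge\sigma}f^\delta(s,z,\nu)\dd s\Big|\dd\Lambda\le A\sqrt{2\delta}\,Y .
\]
Let $\delta\to0$, using~\eqref{eq:limitbounds}. We obtain $\dot a=f(\cdot,z,\nu)$ on $[0,\sigma]$. On this interval, therefore,
\[
\beta^\nu(t,z)-f(t,z,\nu)=h(\omega)\,\E_\Lambda[\dot v(t)\,|\,z_t].
\]
Formula~\eqref{eq:follmer} and Jensen's inequality give $H_\sigma(\nu)\le\Xi$. Lemma~\ref{lem:compact} is proved.

\section{The large deviation principle}\label{sec:ldp}

\subsection{Lower bound for open sets}

Let $\mathcal O$ be open, and let $\mu\in\mathcal O$ be admissible. We must show that
\[
\liminf_N\frac1N\log\P_N(L_N\in\mathcal O)\ge-H(\mu).
\]
By Lemma~\ref{lem:rate}(3), we may assume that $\mu=P^{\mu_0,\beta}$ with $\beta$ bounded and continuous in $z$. Define
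\[
g'(t,z,\nu)=\beta(t,z)-\int K(t,z,z',\nu)\,\mu(\mathrm dz').
\]
By (A2), there are $r_N\downarrow0$ such that the events $F_N=\{\mathrm d_{\rm BL}((L_N)_0,\mu_0)<r_N\}$ satisfy
\[
\liminf_N\frac1N\log\P_N(F_N)\ge-I_0(\mu_0).
\]
Let $\P'_N$ be obtained from $\P_N(\,\cdot\,|F_N)$ by the Girsanov transformation that adds $(g'-g)(t,Z^i,L_N)$ to the drift of each $X^i$. This is legitimate because $|g'|\le\sup|\beta|+AU_\mu\in L^2[0,T]$.

Under $\P_N'$ we have a particle system with coefficients $(g',K)$. It satisfies (A1). It satisfies (A2) with the rate function that is $0$ at $\mu_0$ and infinite elsewhere. We check (A3) for $g'$ when $A>0$. The density $\mathrm d\mu/\mathrm dP^{\mu_0}$ has all moments, so H\"older's inequality gives
\[
\sup_y\int|x'(t)-y|^{-3/2}\,\mu(\mathrm dz')\le Ct^{-3/4}.
\]
Thus the functions $K(\cdot,z^n,\cdot,\nu^n)$ are bounded in $L^{3/2}(\mathrm dt\otimes\mu)$. The convergence in measure provided by (A3) for $K$ then implies convergence in $L^1(\mathrm dt\otimes\mu)$. This gives (A3) for $g'$.

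Let $H'_t$ be the rate functions of the new system. If $H'_t(\nu)=0$, then $\nu_0=\mu_0$, and on $[0,t]$ the measure $\nu$ has drift
\[
\beta(s,z)+\int K(s,z,z',\nu)\,(\nu-\mu)(\mathrm dz').
\]
Lemma~\ref{lem:rate}(2) gives $\nu_t=\mu_t$. By Corollary~\ref{cor:lln}, $L_N\to\mu$ in $\P'_N$-probability.

Finally, $I(\P_N'|\P_N)=-\log\P_N(F_N)+N\,\E'_N\Theta(L_N)$, where
\[
\Theta(\nu)=\frac12\int\!\!\int_0^T\frac{|g'(t,z,\nu)-g(t,z,\nu)|^2}{h(\omega)^2}\dd t\,\nu(\mathrm dz).
\]
The function $\Theta$ is bounded, and it is continuous at $\mu$ by (A3). Since $(g'-g)(\cdot,\cdot,\mu)=\beta-f(\cdot,\cdot,\mu)$, we have $\Theta(\mu)=I(\mu|Q_\mu)$. Hence $\limsup_NN^{-1}I(\P_N'|\P_N)\le H(\mu)$. As $\P_N'(L_N\in\mathcal O)\to1$, the second inequality in~\eqref{eq:entropy} proves the lower bound.

\subsection{Upper bound for closed sets}

Assume that $A=0$ or that (NC) holds. Given $\ell<\infty$, we can arrange that
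\begin{equation}\label{eq:TN}
\limsup_N\frac1N\log\P_N(T_N\le T)<-\ell .
\end{equation}
This is trivial if $A=0$. Otherwise take $\eps=\eps_0$, and take $r$ from (NC) for the pair $(\ell,\eps_0)$. If~\eqref{eq:TN} failed, Corollary~\ref{cor:closed} applied to $\{(\nu,t):m_\nu(t,r)\ge\eps_0\}$ would contradict the choice of $r$.

Let $\C$ be closed, and suppose that $\limsup_NN^{-1}\log\P_N(L_N\in\C)=-\ell>-\infty$. By~\eqref{eq:TN}, this limit is unchanged if we intersect the event with $\{T_N>T\}$. Corollary~\ref{cor:closed} with $\mathcal D=\C\times\{T\}$ gives $\nu\in\C$ with $H(\nu)\le\ell$. This is the upper bound.

\subsection{Compactness of the level sets}

Keep the same assumption, and let $H(\mu^k)\le\ell$ for all $k$. Arrange~\eqref{eq:TN} with $\ell+1$ in place of $\ell$. By the lower bound, there are $N_k\uparrow\infty$ such that the events
\[
\{\mathrm d_{\rm BL}(L_{N_k},\mu^k)<1/k,\ T_{N_k}>T\}
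\]
have probability at least $e^{-N_k(\ell+1/k)}$. Condition on these events and apply Lemma~\ref{lem:compact}. Along a subsequence, $L_{N_k}$ converges in law to some $\nu$, and $\sigma=T$. The deterministic sequence $\mu^k$ has the same limit. So $\nu$ is deterministic, $\mu^k\to\nu$ along the subsequence, and $H(\nu)\le\ell$. Thus $H$ is good.

\subsection{Necessity of the non-collapse condition}

Suppose that $L_N$ satisfies an LDP with a good rate function that is finite only on diffuse measures. The closed sets $\{\mu:m^*_\mu(r)\ge\eps\}$ decrease, as $r\downarrow0$, to a set that contains no diffuse measure. The infimum of the rate function over these sets therefore tends to infinity. Hence
\begin{equation}\label{eq:SE}
\lim_{r\to0}\limsup_N\frac1N\log\P_N\big(m^*_{L_N}(r)\ge\eps\big)=-\infty\qquad\text{for every }\eps>0 .
\end{equation}
This step does not use (A1)--(A3). When $A>0$, it applies if the LDP holds with good rate function $H$.

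To deduce (NC), fix $\ell$ and $\eps$. Choose $r$ such that
\[
\limsup_N\frac1N\log\P_N\big(m^*_{L_N}(2r)\ge\eps/2\big)<-\ell .
\]
Suppose that $H_t(\mu)\le\ell$ and $m_\mu(t,r)\ge\eps$. Then $\mu$ belongs to the open set
\[
\mathcal O=\{\nu:\nu(|x(t)-y|<2r)>\eps/2\}
\]
for some $y$. Switch off the drift after time $t$, both in the particle system and in $\mu$. The modified system has coefficients $g\one_{[0,t]}$ and $K\one_{[0,t]}$, so it satisfies (A1)--(A3). It assigns the rate $H_t(\mu)$ to the modified measure. Membership in $\mathcal O$ is not affected by the modification. The lower bound now gives $\liminf_NN^{-1}\log\P_N(L_N\in\mathcal O)\ge-\ell$, which contradicts the choice of $r$. Theorem~\ref{thm:ldp} is proved.

\section{The threshold for collapse}\label{sec:collapse}

\subsection{Subcritical attraction}

We prove Theorem~\ref{thm:nc}(a). We may assume $\chi\ge0$. If (NC) fails, there are $\ell$, $\eps>0$, measures $\mu^n$, times $t_n\to t_*$ and radii $r_n\to0$ such that
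\[
H_{t_n}(\mu^n)\le\ell,\qquad m_{\mu^n}(t_n,r_n)\ge\eps .
\]
Write $\beta^{\mu^n}=\int K\dd\mu^n+v^n$ and $w_n(t)=\one_{\{t\le t_n\}}\int|v^n(t,z)|\dd\mu^n$. By~\eqref{eq:follmer}, the $w_n$ are bounded in $L^2[0,T]$. We may assume that they converge weakly to some $w\in L^2[0,T]$.

Let $\rho^n_t$ be the law of $x(t)$ under $\mu^n$. For $\phi\in C^2_b(\R^d)$ and a.e.\ $t\le t_n$, It\^o's formula and antisymmetry give
\begin{equation}\label{eq:weak}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\int\phi\dd\rho^n_t={}&\frac12\int h(\omega)^2\Delta\phi(x(t))\dd\mu^n+\frac12\iint\big(\nabla\phi(x(t))-\nabla\phi(x'(t))\big)\cdot K\dd\mu^n\dd\mu^n\\
&+\int\nabla\phi(x(t))\cdot v^n\dd\mu^n .
\end{split}
\end{equation}
The integrand of the double integral is bounded by $A\|\nabla^2\phi\|_\infty$. So, for $s,t\le t_n$,
\begin{equation}\label{eq:modulus}
\Big|\int\phi\dd(\rho^n_t-\rho^n_s)\Big|\le C\|\nabla^2\phi\|_\infty|t-s|+C\|\nabla\phi\|_\infty|t-s|^{1/2}.
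\end{equation}
The measures $\mu^n_0$ lie in the compact set $\{I_0\le\ell\}$. Applying~\eqref{eq:modulus} to cutoffs of large balls, we see that the $\rho^n_{t_n}$ are tight. We may assume that $\rho^n_{t_n}\to\rho_*$. The limit has an atom of mass $M\ge\eps$, which we take to be at the origin. Moreover $t_*>0$. Otherwise~\eqref{eq:modulus} would make $\rho_*$ the law of $x(0)$ under a measure in $\{I_0\le\ell\}$, contradicting~\eqref{eq:dini}.

Let $\mathsf B_r$ be the ball of radius $r$ about the origin. Fix $\phi\in C_c^\infty(\mathsf B_2)$ with $\phi\ge0$ and $\phi(y)=|y|^2$ on $\mathsf B_1$. Put $\phi_r(y)=r^2\phi(y/r)$. Let $\theta\in(0,1)$ and $L\ge4$, and let $r$ be small. For $t\in J_n=[t_*-\theta r^2,t_n]$, set
\[
a=\rho_t^n(\mathsf B_r),\qquad e=\rho^n_t(\mathsf B_{Lr}\setminus\mathsf B_r).
\]
Apply~\eqref{eq:modulus} between times $t$ and $t_n$ to cutoffs at the scales $r$ and $Lr$. Uniformly in $t\in J_n$, as $n\to\infty$,
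\[
a\ge M-C\sqrt\theta-o(1),\qquad e\le\rho_*(\mathsf B_{2Lr}\setminus\{0\})+C\sqrt\theta+o(1).
\]
Here and below, $C$ does not depend on $\theta$, $L$ or $r$.

Use $\phi_r$ in~\eqref{eq:weak}. The first term is at least $dh_*^2a-Ce$. In the second term we distinguish four kinds of pairs.
\begin{itemize}
\item Pairs inside $\mathsf B_r$ contribute at least $-\chi a^2\ge-\chi a$.
\item Pairs with a point in $\mathsf B_{Lr}\setminus\mathsf B_r$ contribute at least $-Ce$.
\item Pairs with one point in $\mathsf B_r$ and the other outside $\mathsf B_{Lr}$ contribute at least $-C/L$.
\item Pairs outside $\mathsf B_{Lr}$ contribute $0$.
\end{itemize}
The third term is at least $-Crw_n(t)$. Put $c=(dh_*^2-\chi)M/2>0$, and fix $\theta$ small and $L$ large. Then, for every small $r$ and all large $n$,
\[
\frac{\mathrm d}{\mathrm dt}\int\phi_r\dd\rho_t^n\ge c-Crw_n(t)\qquad\text{a.e.\ on }J_n .
\]
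Integrate over $J_n$, use $\phi_r\ge0$, let $n\to\infty$, and divide by $r^2$. By the Cauchy--Schwarz inequality,
\[
\int\phi(y/r)\,\rho_*(\mathrm dy)\ge c\theta-C\sqrt\theta\,\|w\|_{L^2[t_*-\theta r^2,\,t_*]} .
\]
As $r\to0$, the right side tends to $c\theta>0$. The left side tends to $0$, because $\phi$ has compact support and $\phi(0)=0$. This is a contradiction.

\subsection{Divergence-free forces}

We prove Theorem~\ref{thm:nc}(b). Let $H_t(\mu)\le\ell$, and put
\[
b(s,y,\omega)=\int k(y-x'(s),\omega,\omega')\,\mu(\mathrm dz').
\]
This field is divergence free in $y$ and bounded by $AU_\mu(s)$. Let $Q$ be the law of the diffusion with drift $b(s,x(s),\omega)$ and initial law $\lambda$.

If $b$ is mollified in $y$, the stochastic flow preserves Lebesgue measure. The density of $x(t)$ is then bounded by the supremum of the initial density. By Girsanov's theorem, the laws with mollified drift converge to $Q$ in total variation. Hence $m_Q(t,r)\le Cr^d$, with $C$ independent of $\mu$ and $t$.

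Since $I_0\ge I(\cdot|\lambda)$, the chain rule and~\eqref{eq:follmer} give $I(\mu_t|Q_t)\le2\ell+h_*^{-2}\|\gamma\|_2^2$. By~\eqref{eq:entropy}, for small $r$,
\[
m_\mu(t,r)\le\frac{2\ell+h_*^{-2}\|\gamma\|_2^2+\log2}{\log(1/(Cr^d))}.
\]
This proves (NC).

\subsection{Critical and supercritical attraction}

We prove Theorem~\ref{thm:sharp}. If such an LDP held, we would have~\eqref{eq:SE}. Let $\hat X$ be the center of mass, and put $V=N^{-1}\sum_i|X^i-\hat X|^2$. Fix a small $R>0$ and a ball of radius $R$ that has positive probability under the law of $X^1(0)$. Condition all particles to start in this ball, so that $V(0)\le R^2$. By Girsanov's theorem, add to $X^i$ the drift
\[
-c\,\frac{X^i-\hat X}{\sqrt V}\,\one_{\{V>0\}},\qquad c=\frac{2R}T .
\]
The squares of these drifts sum to at most $c^2N$. The resulting law $\tilde\P_N$ therefore satisfies $I(\tilde\P_N|\P_N)=O(N)$.

By~\eqref{eq:SE} and~\eqref{eq:entropy}, $\lim_{r\to0}\limsup_N\tilde\P_N(m^*_{L_N}(r)\ge\eps)=0$ for every $\eps>0$. This has two consequences under $\tilde\P_N$. First, $\kappa_N:=m^*_{L_N}(\delta_N)\to0$ in probability. Second, $\min_tV(t)$ stays away from $0$ in probability, since $m^*_{L_N}(r)<1/2$ implies $V\ge r^2/2$.

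Until $V$ vanishes, It\^o's formula and symmetrization give
\[
\dd\sqrt V\le\Big(\frac{d-\chi\Pi}{2\sqrt V}-c\Big)\dd t+\frac{\mathrm dW}{\sqrt N},\qquad\Pi=\frac1{N^2}\sum_{i,j}s_{ij}^{1-\alpha}\one_{\{s_{ij}>\delta_N\}},
\]
where $s_{ij}=|X^i-X^j|$ and $W$ is a real Brownian motion. If $\alpha=1$ and $\chi\ge d$, then $d-\chi\Pi\le d\,\kappa_N$. Suppose instead that $\alpha>1$, $V\le4R^2$ and $\kappa_N\le1/4$. Since $N^{-2}\sum_{i,j}s_{ij}^2=2V$, at least half of the pairs satisfy $\delta_N<s_{ij}\le6R$. Then $\chi\Pi\ge\frac\chi2(6R)^{1-\alpha}\ge d$, provided $R$ was chosen small enough.

In both cases, until $\sqrt V$ reaches $2R$,
\[
\sqrt{V(t)}\le R-ct+o(1),
\]
where the error tends to $0$ in probability, uniformly in $t$. With probability tending to one, the level $2R$ is thus never reached. Then $\sqrt{V(T)}\le-R+o(1)$, which is impossible.

\section{The minimizer of $H$}\label{sec:min}

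We prove Theorem~\ref{thm:min}. The zeros of $H$ are exactly the admissible solutions of $\nu=Q_\nu$ with $\nu_0=\pi$. Let $\nu^*$ be one of them, and suppose that $H_t(\nu)=0$. On $[0,t]$, the measures $\nu^*$ and $\nu$ have drifts $f(\cdot,\cdot,\nu^*)$ and $f(\cdot,\cdot,\nu)$. These satisfy the hypothesis of Lemma~\ref{lem:rate}(2), so $\nu_t=\nu^*_t$. Taking $t=T$ gives uniqueness, and Corollary~\ref{cor:lln} gives convergence in probability.

If $A=0$ or (NC) holds, the upper bound for the whole space gives $\inf H=0$. The infimum is attained because $H$ is good, so $\nu^*$ exists. Goodness also implies that $H$ has a positive infimum outside any open neighborhood of $\nu^*$. The upper bound and the Borel--Cantelli lemma then give almost sure convergence.

\appendix
\section{Two facts from stochastic calculus}

\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
We follow the argument of~\cite{Leonard}. Let $\phi$ be a bounded adapted step process, and let $\Theta$ be bounded and $\F_0$-measurable. Apply~\eqref{eq:entropy} to $\Theta+\int\phi\cdot\mathrm dB-\frac12\int|\phi|^2\dd t$ and optimize over $\Theta$. This gives
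\[
\tilde\E\int_0^T\phi\cdot\mathrm dB-\frac12\tilde\E\int_0^T|\phi|^2\dd t\le I(\tilde\P|\P)-I(\tilde\P|_{\F_0}\,|\,\P|_{\F_0})=:J .
\]
Hence $\phi\mapsto\tilde\E\int\phi\cdot\mathrm dB$ is a linear form of norm at most $\sqrt{2J}$ for the $L^2(\mathrm dt\otimes\tilde\P)$ norm. By the Riesz theorem it is represented by a progressive process $u$. Then $B-\int u\dd t$ is a continuous $\tilde\P$-martingale. It has the same quadratic variation as $B$, so L\'evy's theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
The function $\phi_\eta(y)=(|y|^2+\eta^2)^{1/2}$ satisfies $|\nabla\phi_\eta|\le1$ and
\[
\Delta\phi_\eta=\frac{d-1}{\phi_\eta}+\frac{\eta^2}{\phi_\eta^3}.
\]
By It\^o's formula, $\int_0^T\Delta\phi_\eta(a)\dd t$ is bounded in probability as $\eta\to0$. Monotone convergence gives $\int_0^T|a|^{-1}\dd t<\infty$ a.s. In particular $a(t)\ne0$ for a.e.\ $t$. Since $\Delta\phi_\eta(a)\le d/|a|$, we may let $\eta\to0$ in It\^o's formula by dominated convergence.
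\end{proof}

\end{document}
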